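\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hm}{\operatorname{H}}

\begin{document}

\title[Generic existence of periodic orbits]{A short proof of the generic
existence of infinitely many Hamiltonian periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and G\"urel that a
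$C^\infty$-generic Hamiltonian diffeomorphism of a closed symplectic
$2n$-manifold with minimal Chern number $N\geq n+1$ has infinitely many
periodic orbits. The argument works whenever $N\geq 2$, a range first reached
by Sugimoto, and so covers complex projective spaces and Grassmannians. It
uses neither resonance relations nor the Birkhoff--Moser theorem. A new
periodic orbit is forced by rotations through angles of order $1/k$, which
shift Conley--Zehnder indices of the $k$th iterate by two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Some closed symplectic manifolds, such as $\CP^n$, carry Hamiltonian
diffeomorphisms with only finitely many periodic orbits. Ginzburg and G\"urel
\cite[Theorem 1.2]{GG} proved that such maps are exceptional in the
$C^\infty$-topology when the minimal Chern number $N$ of the manifold $M^{2n}$
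satisfies $n+1\leq N<\infty$. The purpose of this paper is to give a simpler
proof of their theorem.

We know of two earlier proofs. The original one rests on a theorem of Ginzburg
and Kerman \cite{GK}, by which the mean indices of a map with finitely many
periodic orbits obey a resonance relation. All such relations are then broken
by perturbation. The second proof, due to Sugimoto \cite{Su}, develops the
argument of \cite[Proposition 1.6]{GG} and applies to every $N\geq 2$. There
Floer homology supplies a non-hyperbolic orbit, and the Birkhoff--Moser fixed
point theorem \cite{Mo} supplies infinitely many orbits near it.

Here the resonance theorem and the Birkhoff--Moser theorem are both replaced
by one line of linear algebra. Suppose that a symplectic matrix $A$ rotates an
invariant plane, and let $R^s$ be the rotation of that plane through the angle
$2\pi s$. Then
\[
(AR^{1/k})^k=A^k .
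\]
In the universal covering of the symplectic group, however, the two sides
differ by a full turn. Thus a perturbation of size $O(1/k)$ near a fixed point
changes the Conley--Zehnder index of its $k$th iterate by two. In this way any
given finite collection of orbits can be moved out of a degree in which Floer
homology does not vanish. Some other orbit must then occupy that degree.

The idea of exhibiting an unoccupied degree in the Floer complex of a high
iterate goes back to Salamon and Zehnder \cite{SZ} and also underlies
\cite{GK}. Local perturbations that change the mean index appear in \cite{GG}.
Our treatment of hyperbolic orbits, and the preliminary passage to simple
eigenvalues, are taken from \cite{Su}. What we add is the rotation above,
which makes the new orbit appear.

\begin{Remark}[Smoothness]
We work with $C^\infty$ Hamiltonians. The residual set constructed below is a
countable intersection of sets that are $C^\infty$-dense and are defined by
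$C^1$-open conditions. Hence the result also holds in class $C^r$, $r\geq 2$,
as in \cite[Remark 1.1]{GG}.
\end{Remark}

\subsection{Periodic orbits of Hamiltonian diffeomorphisms}
Let $(M^{2n},\omega)$, $n\geq 1$, be a closed connected symplectic manifold.
Its \emph{minimal Chern number} $N$ is defined by
$\langle c_1(TM),\pi_2(M)\rangle=N\Z$, with $N=\infty$ if this group is zero.
A Hamiltonian $H\colon\R/\Z\times M\to\R$ generates a flow $\varphi^t$,
$t\in\R$. The time-one maps $\varphi=\varphi^1$ form the group
$\Ham(M,\omega)$, which we give the $C^\infty$-topology. A subset is
\emph{residual} if it contains a countable intersection of open dense sets.

A fixed point $x$ of $\varphi^k$ is a \emph{$k$-periodic point}. It is
\emph{non-degenerate} if $1$ is not an eigenvalue of $D\varphi^k(x)$, and
\emph{contractible} if the loop $\varphi^t(x)$, $t\in[0,k]$, is contractible.
A \emph{contractible periodic point} is a contractible $k$-periodic point for
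some $k$. We call $\varphi$ \emph{strongly non-degenerate} if all $k$-periodic
points are non-degenerate for all $k$. As usual, we keep in mind that
contractibility does not depend on the choice of $H$ (see \cite{MS}), and that
nearby elements of $\Ham(M,\omega)$ are joined by short Hamiltonian isotopies
(see \cite{On06}).

\begin{Theorem}
\label{thm:main}
Assume that $2\leq N\leq\infty$. Then there is a residual subset of
$\Ham(M,\omega)$ all of whose elements are strongly non-degenerate and have
infinitely many contractible periodic orbits.
\end{Theorem}

Since $n+1\geq 2$, this contains \cite[Theorem 1.2]{GG} in full. It also
contains \cite[Theorem 1.4(ii)]{GG}; see Remark \ref{rmk:quantum}. The
statement itself is case (3) of \cite[Theorem 1.1]{Su}, so only the proof is
new.

\begin{Example}
The theorem applies to $\CP^n$, where $N=n+1$, and to the Grassmannian of
$r$-planes in ${\mathbb C}^m$, $0<r<m$, where $N=m$. The proof is easy to
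picture for an irrational rotation $\varphi$ of $S^2$. As fixed points of
$\varphi^k$, the two poles have indices $1$ and $-1$ modulo $4$. Compose
$\varphi$ with a rotation through $2\pi/k$, cut off near the pole of index
$1$. Now both poles have index $-1$ modulo $4$, and Floer homology requires a
third $k$-periodic point.
\end{Example}

\section{Proofs and remarks}

From now on, we use only that $N\geq 2$ is an integer dividing $c_1(TM)$ on
every sphere. If the minimal Chern number is infinite, take $N=2$.

\subsection{Preliminaries: indices and local perturbations}
\label{sec:prelim}
Let $x$ be a non-degenerate contractible $k$-periodic point. Trivialize $TM$
over a disk bounded by its trajectory. Then $D\varphi^t(x)$, $t\in[0,k]$,
becomes a path in $\Sp(2n)$. Modulo $2N$, the Conley--Zehnder index of this
path does not depend on the disk, and we denote it by
$\mu_k(x,H)\in\Z/2N\Z$. It takes the same value at all points of the
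$\varphi$-orbit of $x$. We need two standard properties of the index; see
\cite{SZ,Sa,Lo}.

\begin{itemize}
\item[(I1)] If $x$ is \emph{hyperbolic}, i.e., $D\varphi^k(x)$ has no
eigenvalue on the unit circle, then $\mu_{jk}(x,H)=j\mu_k(x,H)$ for all
$j\geq 1$.
\item[(I2)] Multiplying a path pointwise by a loop that is based at $I$ and
generates $\pi_1(\Sp(2n))$ changes its Conley--Zehnder index by $\pm2$.
\end{itemize}

The only global input is Floer's theorem, in the following form.

\begin{itemize}
\item[(F)] Assume that all contractible $k$-periodic points of $\varphi$ are
non-degenerate, and that $\Hm_j(M;\Q)\neq 0$. Then one of these points
has $\mu_k(x,H)=j-n$ in $\Z/2N\Z$.
\end{itemize}
This holds because these points generate a $\Z/2N\Z$-graded complex whose
homology is $\Hm_{*+n}(M)$ with Novikov coefficients. See \cite{Fl,HS,On95}
for weakly monotone manifolds, which are the ones considered in \cite{GG}, and
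\cite{FO,LT} for the general case.

All perturbations in the proof have the following form. Let $P\subset M$ be a
finite $\varphi$-invariant set. Pick one point $x_i$ on each orbit in $P$. Let
$p_i$ be its minimal period and $A_i=D\varphi^{p_i}(x_i)$ its \emph{return
map}. Fix disjoint Darboux balls centered at the points $x_i$ and containing
no other points of $P$. Fix cut-off functions $\rho_i$ supported in these
balls and equal to $1$ near $x_i$. Finally, fix a smooth function
$\chi\colon[0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ on
$[1/2,\infty)$.

Given quadratic forms $Q_i$ on $T_{x_i}M=\R^{2n}$, let $g^t$ be the flow of
$G=\sum\rho_iQ_i$ and set
\begin{equation}
\label{eq:pert}
\psi^t=\varphi^t\circ g^{\chi(t)}\quad\text{for }t\in[0,1],
\qquad \psi=\psi^1 .
\end{equation}
This isotopy is generated by $K_t=H_t+\chi'(t)\,G\circ(\varphi^t)^{-1}$. We
extend $K$ one-periodically in time, which defines $\psi^t$ for all $t$.
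Clearly $K\to H$ in $C^\infty$ as all $Q_i\to0$.

The flow $g^t$ fixes each $x_i$ and is the identity near the other points of
$P$. Hence \emph{the points of $P$ have the same trajectories for $K$ as for
$H$}. In particular, their periods and contractibility are unchanged. The
return map of $\psi$ at $x_i$ is $A_iB_i$, where $B_i$ is the time-one map of
the linear Hamiltonian flow of $Q_i$.

Call a symplectic matrix \emph{regular} if it has $2n$ distinct eigenvalues,
none of which is a root of unity. Call a periodic point regular if its return
map is. Such a point is non-degenerate for every multiple of its minimal
period.

\begin{Lemma}
\label{lem:regular}
There are arbitrarily small $Q_i$ such that every point of $P$ is regular for
$\psi$.
\end{Lemma}

\begin{proof}
A matrix $A$ that is not regular is a zero of the discriminant of the
characteristic polynomial, or of $\det(A^j-I)$ for some $j\geq1$. These are
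countably many analytic functions on the connected group $\Sp(2n)$. None of
them vanishes at the diagonal matrix with entries
$2^{\pm1},\ldots,(n+1)^{\pm1}$. Hence regular matrices are dense. As $Q_i$
ranges over a neighborhood of $0$, the matrix $B_i$ covers a neighborhood of
$I$, so $A_iB_i$ can be made regular.
\end{proof}

\subsection{Creating a new orbit: Proof of Theorem \ref{thm:main}}
The theorem is obtained by repeating the following step.

\begin{Proposition}
\label{prop:new}
Let $P$ be a finite, possibly empty, invariant set of regular contractible
periodic points of $\varphi$. Then there are arbitrarily small $Q_i$ such that
$\psi$ has a contractible periodic point outside $P$.
\end{Proposition}

\begin{proof}
Since $N\geq2$, the residues of $n$ and $n-2$ modulo $2N$ are different. Let
$d$ be one of them that is not zero. The groups $\Hm_{2n}(M;\Q)$ and
$\Hm_{2n-2}(M;\Q)$ are non-zero, the latter because $[\omega]\neq0$. So (F)
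applies to the index $d$.

Suppose that $x_i$ is not hyperbolic. Then $A_i$ has a pair of simple non-real
eigenvalues $\lambda,\bar\lambda$ on the unit circle. Let $E$ be the
corresponding invariant real plane. Eigenvectors are $\omega$-orthogonal
unless their eigenvalues have product $1$. Hence $E$ is symplectic and
$T_{x_i}M=E\oplus E^\omega$ is an invariant splitting. In suitable symplectic
coordinates $(\xi,\eta)$ on $E$, the map $A_i|_E$ is a rotation. Let $R_i^s$
be the flow of the quadratic form $S_i=\pi(\xi^2+\eta^2)$. It rotates $E$
through the angle $\pm2\pi s$ and fixes $E^\omega$. Thus $R_i^s$ commutes with
$A_i$, and $R_i^s$, $s\in[0,1]$, is a loop generating $\pi_1(\Sp(2n))$.

Choose $\ell$ so that every point of $P$ is a contractible $\ell$-periodic
point, and let $k$ be a multiple of $2N\ell$. By (I1), every hyperbolic $x_i$
has $\mu_k(x_i,H)=0\neq d$. We may therefore set
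\[
Q_i=
\begin{cases}
(p_i/k)\,S_i & \text{if }\mu_k(x_i,H)=d,\\
0 & \text{otherwise.}
\end{cases}
\]
The forms $S_i$ do not depend on $k$, so $Q_i\to0$ as $k\to\infty$.

We claim that every point of $P$ is a non-degenerate $k$-periodic point of
$\psi$ with index different from $d$. It is enough to check this at each
$x_i$. If $Q_i=0$, the linearized flow along the orbit is unchanged and the
claim is clear. Otherwise, drop the subscript $i$ and put $\epsilon=p/k$.
Write $t=jp+s$ with $0\leq j<k/p$ and $0\leq s\leq p$. Since $R^s$ commutes
with $A$, we obtain from \eqref{eq:pert} that
\[
D\psi^t(x)=D\varphi^s(x)\,R^{\epsilon\chi(s)}\,(AR^\epsilon)^j
=D\varphi^t(x)\,R^{\epsilon(j+\chi(s))}.
\]
As $t$ runs from $0$ to $k$, the exponent $\epsilon(j+\chi(s))$ runs
continuously from $0$ to $1$. Hence $D\psi^k(x)=D\varphi^k(x)$, and $x$ remains
non-degenerate. The trajectory of $x$ has not changed, so we can use the same
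trivialization for $H$ and $K$. Then (I2) gives $\mu_k(x,K)=d\pm2$, which
differs from $d$ because $2N\geq4$. This proves the claim.

If all contractible $k$-periodic points of $\psi$ were in $P$, the claim would
contradict (F) applied to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\CU_m$ be the set of $\varphi\in\Ham(M,\omega)$ that have, for some $k$,
at least $m$ non-degenerate contractible $k$-periodic points. By the implicit
function theorem, $\CU_m$ is open.

To see that it is dense, start with any $\varphi$ in a given non-empty open
set, and with $P=\emptyset$. Use Proposition \ref{prop:new} to add a
contractible periodic orbit to $P$. Then use Lemma \ref{lem:regular} to make
all points of the enlarged set regular. Both perturbations can be made within
the open set. After $m$ repetitions, $P$ consists of at least $m$ regular
contractible periodic points, and so the resulting map lies in $\CU_m$.

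Thus $\bigcap_m\CU_m$ is residual, and its elements have infinitely many
contractible periodic orbits. It remains to intersect this set with the set of
strongly non-degenerate maps, which is residual by the Kupka--Smale theorem;
see \cite{Ro} or Remark \ref{rmk:KS}.
\end{proof}

\begin{Remark}[Generic non-degeneracy]
\label{rmk:KS}
For completeness, we recall the standard argument for the last assertion. Let
$\CK_k$ be the open set of maps $\varphi$ for which
$\varphi,\ldots,\varphi^k$ have only non-degenerate fixed points, and let
$\CK_0=\Ham(M,\omega)$. It suffices to show that $\CK_k$ is dense in
$\CK_{k-1}$.

For $\varphi\in\CK_{k-1}$, the points of period less than $k$ form a finite
set, and a small perturbation does not increase their number. By Lemma
\ref{lem:regular}, we may assume that they are regular. Every other fixed
point $x$ of $\varphi^k$ has minimal period $k$. Composing $\varphi$ with
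Hamiltonian flows supported near such an $x$ moves $\varphi^k(x)$ with any
prescribed initial velocity. By compactness, there is a finite-dimensional
family $\varphi_c$ with $\varphi_0=\varphi$ such that
$(c,x)\mapsto(x,\varphi_c^k(x))$ is transverse to the diagonal for small $c$.
By Sard's theorem, $\varphi_c\in\CK_k$ for almost all small $c$.
\end{Remark}

\subsection{Discussion}
The proofs in \cite{GG} and \cite{Su} also use Floer homology, generic
non-degeneracy and a Baire category argument. The difference lies in what they
need in addition. The proof in \cite{GG} needs the resonance theorem of
\cite{GK}. For Grassmannians it needs instead the action--index relations of
\cite{GG:ai}, which come from spectral invariants and the quantum product. The
proof in \cite{Su} needs the Birkhoff--Moser theorem, together with a
perturbation arranging non-resonance up to order four and a twist condition on
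the third-order jet. The proof above looks only at first derivatives along
finitely many orbits.

It also relates the period of the new point to the size of the perturbation.
For every multiple $k$ of $2N\ell$, the perturbation in Proposition
\ref{prop:new} has size $O(1/k)$ in each $C^r$-norm and yields a $k$-periodic
point outside $P$. On the other hand, unlike the Birkhoff--Moser theorem, the
argument does not say where this point lies.

\begin{Remark}
\label{rmk:quantum}
Theorem 1.4(ii) of \cite{GG} concerns monotone and negative monotone manifolds
on which $[M]=(\alpha u)*w$ in quantum homology. Here $u$ and $w$ are homology
classes of positive codimension and $\alpha$ lies in the Novikov ring. It is
further assumed that either (a) the valuation of $\alpha$ is the least
positive area of a spherical class, or (b) $u$ has codimension less than twice
the minimal Chern number.

These hypotheses exclude minimal Chern number one, so Theorem \ref{thm:main}
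applies. Indeed, the coefficient of $[M]$ in $u*w$ is made up of
Gromov--Witten invariants $\operatorname{GW}_C(u,w,\mathit{pt})$ with
$C\neq0$, and such an invariant vanishes unless the codimensions of $u$ and
$w$ add up to $2c_1(C)$. Suppose that the minimal Chern number is one. In case
(b), $u$ has codimension one. In case (a), a class with $|c_1(C)|=1$
contributes, and again $u$ has codimension one. But quantum multiplication by
a class of codimension one is the ordinary intersection product (see
\cite[Section 11.1]{MS}), which cannot produce $[M]$.
\end{Remark}

The assumption $N\geq2$ is essential to the method, since a shift by two is
invisible in a grading modulo two. We claim nothing for $N=1$. In particular,
we do not reprove that case of \cite[Theorem 1.4(i) and Proposition 1.6]{GG},
nor the separate results of that paper on the two-torus and on Reeb flows.
When $N=1$, generic existence is known if $n$ is odd or $M$ has non-zero
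rational homology in an odd degree \cite{GG,Su}. Further cases have been
obtained with quantum Steenrod operations in \cite{BSWX}.

\end{document}
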